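# Entire Grauert tubes over non-compact Riemannian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** A complete real-analytic Riemannian manifold $X$ is called *entire* if its adapted complex structure is defined on the whole tangent bundle. We determine the non-compact entire manifolds in terms of the closed ones. Every entire $X$ has a soul $S$ whose normal exponential map is a diffeomorphism, and the inverse of the metric is an explicit quadratic polynomial in the normal coordinates. A metric of this form is entire exactly when an associated family of closed sphere bundles is entire.

We also prove that $TX$ is a holomorphic vector bundle over $TS$, and we find all holomorphic isometries between entire Grauert tubes. In particular, the Kähler manifold $TX$ determines its center up to isometry.

## 1. Introduction

The aim of this article is to describe all Grauert tubes of infinite radius over complete non-compact manifolds in terms of those over closed manifolds, and to settle their rigidity. No homogeneity or bounded geometry is assumed.

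Guillemin–Stenzel [8] and Lempert–Szőke [13] attached to a real-analytic Riemannian manifold $X$ a complex structure near the zero section of $TX$, the adapted complex structure. When it exists on all of $TX$, the Grauert tube is said to be entire. This forces non-negative sectional curvature [13], but is far more restrictive. Closed examples include Szőke's surfaces of revolution [17] and Aguilar's quotients [1]. Closed entire manifolds have been studied for their topology [5] and in connection with Burns' conjecture that their tubes are affine [2], [16]. Rigidity over a closed center is also understood. Burns–Hind [3] proved it for finite radius. For infinite radius, where the automorphism group can be infinite-dimensional, Szőke [18] proved that holomorphic isometries of $TX$ come from isometries of $X$ if $b_1(X)=0$.

Over a non-compact center the length function is no longer an exhaustion. Kan [10] pointed out that existence, complex geometry and rigidity then all become problematic, and studied tubes of finite radius over homogeneous centers. Here we take up these three questions for infinite radius.

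The main result is Theorem 4.4. An entire $X$ contains a compact totally convex submanifold $S$ whose normal exponential map $\nu\to X$ is a diffeomorphism, and in the resulting coordinates the squared length of a covector is *exactly*
$$|p^h|^2+|\eta|^2+\tfrac13\langle R(\eta,y)y,\eta\rangle .$$
Here $y\in\nu$ is the base point, $p^h$ and $\eta$ are the horizontal and vertical parts of the covector, and $R$ is the curvature tensor of $X$ along $S$. Thus the metric is determined by its 2-jet along $S$. By contrast, under non-negative curvature alone [4], [15], the normal exponential map of a soul need not even be injective. Three consequences follow.

* *Existence.* A metric of the above form is entire if and only if the closed manifolds $\{|y|^2+y_0^2=r^2\}\subset X\times\mathbb R$ are entire (Theorem 6.2).
* *Complex structure.* $TX$ is biholomorphic to a vector bundle over $TS$. If $X$ is contractible, then $TX\cong\mathbb C^n$ (Theorem 5.2).
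* *Rigidity.* Holomorphically isometric entire tubes have isometric centers. All holomorphic isometries of $TX$ come from $\mathrm{Isom}(X)$ if and only if $X$ is compact and $b_1(X)=0$ (Theorem 7.2).

The main tool is a convexity property of the exponential map, Theorem 3.3. Inside the injectivity domain this property is the bipolar comparison condition of Lebedeva–Petrunin–Zolotov [12], whose infinitesimal form is the non-negative cross-curvature of Kim–McCann [11]. We need it on the whole tangent space, and obtain it by an argument patterned on Gårding's theory of hyperbolic polynomials [6]. Its use was suggested by the affine fiber that Gromoll–Walschap [7] found in metric fibrations of Euclidean space.

The article is organized as follows. In §2 we recall the Jacobi field criterion for being entire. §3 proves the convexity property and §4 the structure theorem. The complex manifold $TX$ is identified in §5. §6 contains the reduction to closed manifolds, and §7 treats rigidity.

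## 2. Jacobi fields and the adapted complex structure

Manifolds, metrics and complex structures are real-analytic, and $X$ is connected and complete, of dimension $n$. We identify $TX$ with $T^*X$ and extend inner products complex bilinearly. Let $E(v)=|v|^2$, let $\theta$ be the canonical 1-form, and let $\pi$ be the projection. Let $\varphi_t$ be the geodesic flow, that is, the Hamiltonian flow of $E/2$, and put $\gamma_v(t)=\pi\varphi_t(v)$.

We use the following facts [8], [9], [13], [17]. Near the zero section, the adapted structure $J$ is the pull-back of the complex structure of a complexification of $X$ under $v\mapsto\pi\varphi_i(v)$. It makes the leaves $\gamma^{\mathbb C}(s+it)=t\gamma'(s)$ holomorphic, and
$$dE\circ J=2\theta. \tag{2.1}$$
We call $X$ *entire* if $J$ extends to $TX$. Any analytic identity valid near the zero section then holds on $TX$. In particular, $-d\theta(\cdot,J\cdot)$ is a Kähler metric on $TX$ extending the metric of $X$. By (2.1), $\nabla E$ is twice the radial field of the fibers, so $|dE|^2=4E$.

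The same continuation argument gives the following.

**Lemma 2.1.** *Suppose $L_v\subset T_v(TX)\otimes\mathbb C$ is an analytic field of $n$-planes on $TX$, with $L_v\cap\bar L_v=0$, which equals $T^{0,1}$ near the zero section. Then $X$ is entire.*

Let $Y_0,Y_1$ be the Jacobi tensors along $\gamma_v$ with $Y_0(0)=Y_1'(0)=I$ and $Y_0'(0)=Y_1(0)=0$. Call $v\in T_xX$ *regular* if $\exp_x$ is non-singular at $v$. For regular $v$ put
$$H(v)=Y_1(1)^{-1}Y_0(1),\qquad F(v)=I-H(v).$$
The symmetric operator $H(v)$ is the Hessian at $x$ of the branch of $\frac12d^2(\cdot,\exp_xv)$ defined by the geodesics near $\gamma_v$. Near $0$ we have $F=\sum_{m\ge2}F_m$, with $F_m$ a homogeneous polynomial of degree $m$.

Identify a Jacobi field $Y$ with $(Y(0),Y'(0))\in T_v(TX)$. The Jacobi fields vanishing at time $t$ form the graph $\Lambda_v(t)$ of
$$M_v(t)=-Y_1(t)^{-1}Y_0(t)=(F(tv)-I)/t.$$
For small $v$ we have $T_v^{0,1}=\Lambda_v(i)$. For a complex tangent vector $\zeta=(\delta x,\delta p)$, in canonical coordinates, put $\mathfrak h(\zeta)=\operatorname{Im}\sum\overline{\delta x_j}\,\delta p_j$.

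The next criterion is essentially due to Lempert and Szőke [13], [17]. We include a proof to show that compactness plays no role.

**Proposition 2.2.** *The following are equivalent.*

(a) *$X$ is entire.*

(b) *Each $M_v$ extends holomorphically to $\operatorname{Im}t>0$, with $\operatorname{Im}M_v>0$.*

(c) *For all $x$ and all $v,\xi\in T_xX$, the Hankel matrices $(\langle F_{j+k+2}(v)\xi,\xi\rangle)_{0\le j,k\le N}$, $N\geq0$, are positive semidefinite.*

*In this case $T^{0,1}_v=\Lambda_v(i)$ for all $v$, and $\mathfrak h$ is positive definite on it.*

*Proof.* Assume (a), and let $v\neq0$, the case $v=0$ being trivial. A variation of $\gamma_v$ through geodesics gives a variation of $\gamma_v^{\mathbb C}$ through holomorphic curves. So each Jacobi field extends to a field along $\gamma_v^{\mathbb C}$ whose $(1,0)$-part is holomorphic. For $\operatorname{Im}t>0$, evaluation at $t$ is an isomorphism from the Jacobi fields onto the tangent space of $TX$.

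The preimage of $T^{0,1}$ is therefore a holomorphic family of $n$-planes, each transversal to its conjugate. For small $t$ it equals $\Lambda_v(t)$, so it is Lagrangian for all $t$. Hence $\mathfrak h$ is non-degenerate on it. As $\mathfrak h$ is positive for small $t$, it is positive throughout. This gives (b) and the last assertion.

Assume (b), and fix $v_0$. For small $\epsilon>0$, the matrix $(M_v(t)+i)^{-1}$ is holomorphic in $(t,v)$ near $(i\epsilon,v_0)$. For real $v$ it is bounded by $1$ on the upper half-plane. Expand it as $\sum c_j(v)\big(\frac{t-i\epsilon}{t+i\epsilon}\big)^j$. Then $\|c_j\|\le1$ for real $v$, and $\|c_j\|\le C^{j+1}$ for complex $v$ near $v_0$. By the two-constants theorem, for any $\delta>0$ we have $\|c_j\|\le(1+\delta)^{j+1}$ on a smaller complex neighborhood. Thus $M_v(i)$ is analytic in $v$, and Lemma 2.1 gives (a).

Finally, fix $\xi$ and write $f=\langle F\xi,\xi\rangle=\sum f_m$. Removing the principal part at a real pole from a function with non-negative imaginary part leaves a function of the same kind. So, by the Herglotz representation, (b) amounts to the existence for all $v,\xi$ of compactly supported positive measures $\mu_v$ with
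$$\tau f(v/\tau)=\int\frac{d\mu_v(\sigma)}{\tau-\sigma},\qquad\text{that is,}\qquad f_m(v)=\int\sigma^{m-2}\,d\mu_v(\sigma). \tag{2.2}$$
Since $|f_m(v)|\le (C|v|)^m$, this is equivalent to (c) by Hamburger's theorem. ∎

Let $\lambda(v)\ge0$ be the reciprocal of the first positive conjugate time along $\gamma_v$, with $\lambda(v)=0$ if there is none. The function $\lambda$ is positively homogeneous and upper semicontinuous. The left side of the first identity in (2.2) is real and analytic for real $\tau>\lambda(v)$. By Stieltjes inversion,
$$\operatorname{supp}\mu_v\subset(-\infty,\lambda(v)]. \tag{2.3}$$

## 3. A convexity property of the exponential map

In §§3–5, $X$ is entire. Fix $x$ and $\xi\in T_xX$, and keep the notation (2.2). The Borel transform
$$G(w)=\sum_{m\ge2}\frac{f_m(w)}{(m-2)!}$$
is an entire function on $T_xX\otimes\mathbb C$ with $|G(w)|\le C|w|^2e^{C|w|}$. For real $v$ and complex $z$ we have $G(zv)=z^2\int e^{z\sigma}d\mu_v(\sigma)$. By (2.3), for real $a,b$,
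$$|G(ib)|\le C|b|^2,\qquad |G(a)|\le C|a|^2e^{\lambda(a)}. \tag{3.1}$$

**Lemma 3.1.** *For all real $a,b$ we have $|G(a+ib)|\le C'|a+ib|^2e^{\lambda(a)}$.*

*Proof.* Fix a unit vector $a$, a real vector $b$, and $\alpha>\lambda(a)$. Choose $\delta>0$ such that $\lambda(a+zb)<\alpha$ for $z\in[-\delta,\delta]$. For large $s$, the function $z\mapsto s^{-2}e^{-\alpha s}G(s(a+zb))$ is $O(1)$ on $[-\delta,\delta]$ and $e^{O(s)}$ on $|z|\le\delta$. In the upper half-disk, the harmonic measure of the semicircle at $i/s$ is $O(1/s)$. The two-constants theorem gives $G(sa+ib)=O(s^2e^{\alpha s})$.

The function
$$z\mapsto e^{-\alpha z}\,G(za+ib)\,(z+1+|b|)^{-2}$$
is thus bounded on the positive real axis. It is of exponential type in $\operatorname{Re}z\ge0$, and by (3.1) it is bounded by $2C$ on the imaginary axis. Apply the Phragmén–Lindelöf principle, first in the two quadrants and then in the half-plane. The function is bounded by $2C$ throughout.

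Letting $\alpha\downarrow\lambda(a)$ proves the lemma for arguments of norm at least $1$. For the others it follows from $|G(w)|\le C|w|^2e^{C|w|}$. ∎

**Proposition 3.2.** *If $\lambda(q)<1$ and $p$ is any regular vector at the same point, then*
$$H(q)\le H(p)+dH_p(q-p).$$

*Proof.* By Lemma 3.1, the integral
$$\Phi(\tau,w)=i\int_0^\infty e^{i\tau s}\,G(-isw)\,\frac{ds}{s^2}$$
defines a holomorphic function on the open set $\mathcal T=\{\operatorname{Im}\tau>\lambda(\operatorname{Im}w)\}$. It is positively homogeneous of degree one. For real $w$ it equals $\int(\tau-\sigma)^{-1}d\mu_w(\sigma)$, so $\operatorname{Im}\Phi\le0$ for such $w$.

Let $v$ be regular, and let $U$ be a small product of a disk and a ball centered at $(1,v)$. The set $U\cap\mathcal T$ is connected, because one can shrink $\operatorname{Im}w$ to $0$ inside it. By (2.2) and the identity theorem,
$$\Phi(\tau,w)=\tau f(w/\tau)\quad\text{on }U\cap\mathcal T. \tag{3.2}$$

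For $\operatorname{Im}z>0$ and $\sigma\in[-1,1]$ put $\psi_\sigma(z)=\Phi(1+\sigma+z,\,p+zq)$. This is defined since $\lambda(q)<1$. By homogeneity and (3.2) with $v=q$,
$$\psi_\sigma(z)=(1+\sigma+z)\,f\Big(\frac{p+zq}{1+\sigma+z}\Big)$$
when $z$ is large with small argument, and hence for all large $z$. Therefore $\psi_\sigma(z)=zf(q)+O(1)$ as $z\to\infty$, uniformly in $\sigma$.

Let $\chi\ge0$ be smooth, with support in $[-1,1]$ and integral $1$, and put $\hat\chi(s)=\int e^{i\sigma s}\chi(\sigma)d\sigma$. Then
$$\psi_\chi(z):=\int\psi_\sigma(z)\chi(\sigma)\,d\sigma=i\int_0^\infty\hat\chi(s)\,e^{i(1+z)s}\,G(-is(p+zq))\,\frac{ds}{s^2}.$$
For $\operatorname{Im}z\ge0$ the last integrand is at most $C'|p+zq|^2|\hat\chi(s)|$ in modulus. So $\psi_\chi$ is continuous on the closed half-plane. For real $z$ it is the limit of $\int\Phi(1+\sigma+z+i\epsilon,p+zq)\chi(\sigma)d\sigma$ as $\epsilon\downarrow0$, and so has non-positive imaginary part.

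Since $\psi_\chi(z)-zf(q)$ is bounded, the maximum principle gives $\operatorname{Im}\psi_\chi(z)\le f(q)\operatorname{Im}z$. Letting $\chi$ tend to the point mass at $0$, we get the same inequality for $\psi_0$. By (3.2) with $v=p$, the function $\psi_0$ extends holomorphically across $0$ and is real on the real axis there. Hence
$$f(q)\ge\psi_0'(0)=f(p)+df_p(q-p).$$
As $\xi$ was arbitrary and $H=I-F$, the proposition follows. ∎

**Theorem 3.3.** *For all $x,z\in X$, the function $w\mapsto|w|^2-d^2(\exp_xw,z)$ is convex on the whole of $T_xX$.*

*Proof.* Let $a_s=\exp_x(w+sw_1)$ and $a=a_0$. Let $\xi$ and $\Gamma$ be the velocity and covariant acceleration of this curve at $s=0$, and put $p=-\gamma_w'(1)$. We claim that
$$\langle H(q)\xi,\xi\rangle-\langle q,\Gamma\rangle\le|w_1|^2\qquad\text{for }q\in T_aX\text{ with }\lambda(q)<1. \tag{3.3}$$
Conjugate points on a geodesic are isolated. Moving $x$ slightly along $\gamma_p$ and using continuity, we may therefore assume that $p$ is regular.

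Let $c(a',x')$ be the branch of $\frac12d^2$ defined by the geodesics near $\gamma_p$. For $p'$ near $p$,
$$\partial_s^2\big|_{s=0}\,c(a_s,\exp_ap')=\langle H(p')\xi,\xi\rangle-\langle p',\Gamma\rangle .$$
Since $c(a_s,x)=\frac12|w+sw_1|^2$, this function of $p'$ has the value $|w_1|^2$ at $p$. Its differential at $p$ vanishes, because the gradient of $c(a_s,\cdot)$ at $x$ is $-(w+sw_1)$, which is affine in $s$. Now (3.3) follows from Proposition 3.2.

Let $q$ be the initial vector of a minimal geodesic from $a$ to $z$, parametrized on $[0,1]$. For $0<t<1$ put $z_t=\exp_a(tq)$. Then
$$d^2(a_s,z)\le t^{-1}d^2(a_s,z_t)+(1-t)^{-1}d^2(z_t,z),$$
with equality at $s=0$. The right side is smooth near $s=0$. By (3.3) applied to $tq$, its second derivative at $0$ is at most $2|w_1|^2/t$. Thus $d^2(a_s,z)-|w+sw_1|^2$ has, at every point and for every $\epsilon>0$, an upper support function with second derivative at most $\epsilon$. It is therefore concave. ∎

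## 4. The soul of an entire manifold

Call a closed set $C\subset X$ *exp-convex* if $\exp_x^{-1}(C)$ is convex for every $x\in X$. Taking $x\in C$ shows that such a set is totally convex. Intersections of exp-convex sets are exp-convex.

For a ray $\gamma$, let $b_\gamma=\lim_{t\to\infty}(t-d(\cdot,\gamma(t)))$ be its Busemann function. By Theorem 3.3,
$$b_\gamma(\exp_xw)=\lim_{t\to\infty}\frac{t^2+|w|^2-d^2(\exp_xw,\gamma(t))}{2t}$$
is convex in $w$. So the sublevel sets of $b_\gamma$ are exp-convex.

As in [4], intersect the sets $\{b_\gamma\le0\}$ over all rays from a point $o$. The result contains $o$, is totally convex, and contains no ray from $o$, so it is compact. By Zorn's lemma there is a **minimal non-empty compact exp-convex set $S$**, which we now fix. Put $K_x=\exp_x^{-1}(S)$.

By [4, Lemma 1.5 and Theorem 1.6], $S$ is the closure of a connected totally geodesic submanifold $S^\circ$, open in $S$, and a geodesic segment in $S$ with endpoints in $S^\circ$ lies in $S^\circ$. Let $\nu$ be the normal bundle of $S^\circ$.

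**Lemma 4.1.** *Let $z\in S$, and let $e\in T_zX$ be a unit vector with $\langle e,K_z\rangle\le0$. Then $d(\gamma_e(t),S)=t$ for all $t\ge0$. Consequently $\exp$ maps $\nu$ diffeomorphically onto an open set $U\subset X$.*

*Proof.* Let $x=\gamma_e(t)$ and $w_0=-t\gamma_e'(t)\in K_x$. For $w\in K_x$, the curve $\exp_x(w_0+s(w-w_0))$, $0\le s\le1$, starts at $z$ and lies in $S$. Its initial velocity $\xi$ therefore satisfies $\langle e,\xi\rangle\le0$. By the Gauss lemma,
$$\langle w_0,w-w_0\rangle=-t\langle e,\xi\rangle\ge0.$$
Hence $w_0$ is the unique shortest vector of $K_x$, which proves the first assertion.

This applies to all unit vectors of $\nu$. Uniqueness shows that $\exp|_\nu$ is injective. It is non-singular because a normal geodesic that minimizes for all time has no focal points. ∎

Identify $U$ with $\nu$. A local orthonormal frame of $\nu$ gives coordinates $(x,y)$ on $U$ and dual momenta $(p,\eta)$. The horizontal part of a covector, with respect to the normal connection, is $p^h_j=p_j-\langle\omega_j(x)y,\eta\rangle$, where the $\omega_j$ are skew-symmetric.

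**Lemma 4.2.** *On $T^*U$,*
$$E=\kappa+B,\qquad \kappa=|\eta|^2,\qquad B=|p^h|^2+\tfrac13\langle R(\eta,y)y,\eta\rangle, \tag{4.1}$$
*where the norms and the curvature tensor $R$ of $X$ are taken at the point $x\in S^\circ$. The function $\rho=|y|^2$ is a polynomial of degree at most two along every geodesic segment in $U$.*

*Proof.* Fix a unit vector $e\in\nu_x$, and let $\Pi_0,\Pi_1$ be the orthogonal projections onto $T_xS^\circ$ and $\nu_x$. Along $\gamma_e$ put
$$Y=Y_0\Pi_0+Y_1\Pi_1,\qquad Z=Y_1\Pi_0-Y_0\Pi_1,$$
$$h=Y^{-1}Z=(\Pi_1-M_e\Pi_0)^{-1}(\Pi_0+M_e\Pi_1).$$
Thus $h$ is the image of $M_e$ under a real symplectic transformation of the Siegel half-space. So it is holomorphic, with $\operatorname{Im}h>0$, on the upper half-plane.

By Lemma 4.1 applied to $\pm e$, the tensor $Y(t)$ is invertible for all real $t\ne0$. By reflection, $h$ is meromorphic on $\mathbb C$, with no pole other than $0$. The Herglotz representation gives $h=-B_{-1}/t+B_0+tB_1$ with constant matrices $B_j$. The Wronskian identities $Y^*Y'=Y'^*Y$ and $Y^*Z'-Y'^*Z=I$ give
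$$(Y^*Y)^{-1}=h'=B_{-1}/t^2+B_1.$$

Put $D=\Pi_0+t\Pi_1$ and $R_e=R(\cdot,e)e$. In the horizontal–vertical splitting and a parallel frame, the differential of $\exp|_\nu$ at $te$ is
$$YD^{-1}=I-\tfrac12t^2R_e\Pi_0-\tfrac16t^2R_e\Pi_1+O(t^3).$$
The inverse metric at $te$ is $D(B_{-1}/t^2+B_1)D$, and it is $I+O(t^2)$ as $t\to0$. Its horizontal block contains only the powers $t^{-2},t^0$, so it is $I$. Its mixed blocks contain only $t^{-1},t$, so they vanish. Its vertical block contains only $t^0,t^2$, so it is $I+\frac13t^2\Pi_1R_e\Pi_1$. This is (4.1).

Now $B$ is a function of $x$, $p$ and $y\wedge\eta$. It therefore Poisson commutes with $|y|^2$, $\langle y,\eta\rangle$ and $\kappa$. Writing $\varphi^B,\varphi^\kappa$ for the flows of $B/2,\kappa/2$, we get
$$\varphi_t=\varphi^B_t\varphi^\kappa_t,\qquad \varphi^\kappa_t(y,\eta)=(y+t\eta,\eta),\qquad\rho\circ\varphi_t=|y+t\eta|^2. \tag{4.2}$$
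This proves the last assertion. ∎

Call a function *quadratic* if it is a polynomial of degree at most two along every geodesic segment in its domain.

**Lemma 4.3.** *The function $\rho$ extends to an analytic quadratic function on $X$.*

*Proof.* We argue as Nomizu [14] does for Killing fields. An analytic quadratic germ at a point is a polynomial in normal coordinates there. So it extends to the ball of radius equal to the injectivity radius, and by analyticity the extension is quadratic. Such germs can thus be continued along every path.

Let $z\in S^\circ$. Every element of $\pi_1(X,z)$ is represented by a geodesic loop. This loop lies in $S^\circ\subset U$, where $\rho$ is single-valued. Hence the continuation of $\rho$ has no monodromy. ∎

**Theorem 4.4.** *Let $X$ be a complete entire manifold. Then $X$ contains a compact totally convex submanifold $S$ without boundary whose normal exponential map $\nu\to X$ is an analytic diffeomorphism. The metric is given on all of $X$ by (4.1), and $d^2(\cdot,S)$ is quadratic.*

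*Proof.* Let $S$ and $\rho$ be as above, and fix $z\in S^\circ$. A quadratic function is determined by its 2-jet at one point, so
$$\rho(\exp_zw)=|\Pi_1w|^2\qquad\text{for all }w\in T_zX. \tag{4.3}$$
In particular $\rho\ge0$ on $X$. Clearly $\rho=0$ on $S$. We claim that $S=\rho^{-1}(0)$.

Suppose that $\rho(x)=0$ and $x\notin S$. Let $z_1\in S$ be nearest to $x$, and let $\gamma$ be a unit-speed geodesic extending a minimal segment from $z_1$ to $x$. By the first variation formula, Lemma 4.1 applies to $\gamma'(0)$. Hence $\gamma$ is a ray, $b_\gamma\le0$ on $S$, and $b_\gamma(z_1)=0$. For $c<0$, the set $S\cap\{b_\gamma\le c\}$ is exp-convex and omits $z_1$, so it is empty by minimality. Thus $b_\gamma\equiv0$ on $S$.

The non-negative quadratic polynomial $\rho\circ\gamma$ has two distinct zeros, so it vanishes identically. By (4.3), every geodesic from $z$ to a point $\gamma(t)$ is tangent to $S^\circ$ at $z$. As $t\to\infty$, the directions of the minimal ones accumulate at a unit vector $e\in T_zS^\circ$, and $b_\gamma(\gamma_e(s))=b_\gamma(z)+s$ for $s\ge0$. But $\gamma_e(s)\in S$ for small $s$. This contradiction proves the claim.

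At every $z_1\in S$, the function $\rho\circ\exp_{z_1}$ is a non-negative quadratic form. So near $z_1$ the set $S$ is the image of a linear subspace, and $S=S^\circ$. Every point of $X$ is joined to $S$ by a normal geodesic, so $U=X$. ∎

## 5. The complex structure of $TX$

Describe points of $TX$ by $(x,p^h,w)$, where $w=y+i\eta\in\nu_x\otimes\mathbb C$. Let $\mathcal A$ be the space of symmetric endomorphism fields $A$ of $\nu$ such that $\{B,\langle Ay,y\rangle\}=0$. It contains $I$.

**Lemma 5.1.** *The elements of $\mathcal A$ are parallel, and $\mathcal A$ is closed under the product $AA'+A'A$. For $\Theta\in\mathcal A$, the map*
$$e^{i\Theta}:(x,p^h,w)\mapsto(x,p^h,e^{i\Theta}w)$$
*is a holomorphic isometry of $TX$ which preserves $B$.*

*Proof.* The part of $\{B,\langle Ay,y\rangle\}$ linear in $p^h$ is $\pm2\langle(\nabla_{p^h}A)y,y\rangle$, so each $A\in\mathcal A$ is parallel. Taking brackets with $\kappa$ shows that $\langle Ay,\eta\rangle$ and $\langle A\eta,\eta\rangle$ also commute with $B$. The bracket of $\langle Ay,y\rangle$ with $\langle A'y,\eta\rangle$ is $\pm\langle(AA'+A'A)y,y\rangle$, which gives the closure property.

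The spectral projections of $\Theta$ are polynomials in $\Theta$, so they belong to $\mathcal A$. It thus suffices to treat $\Theta=-s\Pi$, with $s\in\mathbb R$ and $\Pi\in\mathcal A$ a projection.

The functions $|\Pi y|^2$, $\langle\Pi y,\eta\rangle$, $|\Pi\eta|^2$ generate an action of $SL_2$ on the pair $(\Pi y,\Pi\eta)$ which preserves $B$ and commutes with $\varphi^B$. The map $e^{-is\Pi}$ is its rotation subgroup, so it is symplectic. In $SL_2(\mathbb C)$,
$$\begin{pmatrix}1&i\\0&1\end{pmatrix}\begin{pmatrix}\cos s&\sin s\\-\sin s&\cos s\end{pmatrix}=\begin{pmatrix}e^{-is}&0\\-\sin s&e^{is}\end{pmatrix}\begin{pmatrix}1&i\\0&1\end{pmatrix}.$$
The lower triangular factor commutes with $\varphi^B_i$ and covers the map $y\mapsto e^{-is\Pi}y$ of the complexified base. So, locally near the zero section and for small $s$, the map $\pi\varphi_i=\pi\varphi^B_i\varphi^\kappa_i$ carries $e^{-is\Pi}$ to this holomorphic map. The generator of $e^{-is\Pi}$ therefore preserves $J$ near the zero section, and hence everywhere. ∎

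**Theorem 5.2.** *The soul $S$ is entire, and $TX$ is biholomorphic to the total space of a holomorphic vector bundle over $TS$ whose restriction to $S$ is $\nu\otimes\mathbb C$. In particular, if $X$ is contractible, then $TX\cong\mathbb C^n$.*

*Proof.* Let $V$ generate the holomorphic circle action $w\mapsto e^{-is}w$. Its fixed set $\{w=0\}=TS$ is a complex submanifold. It contains the leaves of the geodesics of $S$, so it carries the adapted structure of $S$. Let $N$ be its holomorphic normal bundle. The circle acts on $N$ by $e^{-is}$ over $S$, hence over all of the connected manifold $TS$.

Put $W=JV$. By (2.1), $W(E)=2\theta(V)=2\kappa$. By (4.2), the function
$$Q=\langle w,w\rangle=\rho-\kappa+2i\langle y,\eta\rangle$$
is the holomorphic extension of $\rho|_X$, and $W(Q)=2Q$. Since $\rho\le\kappa+|Q|$ and $0\le\kappa\le E$, the function $E+|Q|$ is proper on $TX$. Along the orbits of $W$ it is non-decreasing and grows at most exponentially. Hence $W$ is complete, and the circle action extends to a holomorphic $\mathbb C^*$-action.

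Backward orbits of $W$ are relatively compact. On their limit sets $Q=0$ and $E$ is constant, so $\kappa=0$ and then $\rho=0$. Thus every backward orbit accumulates on $TS$.

By Cartan's linearization theorem, each point of $TS$ has a holomorphic chart $D\times(\text{ball})$, with $D\subset TS$, in which the circle acts by scalars on the second factor. An equivariant transition map between such charts is fiber-preserving and linear on the fibers. Using the $\mathbb C^*$-action, each chart extends to an open embedding $N|_D\to TX$, and these embeddings agree over overlaps. The resulting map $N\to TX$ is injective, since the backward limit of a point recovers its base point. It is surjective by the preceding paragraph.

If $X$ is contractible, the closed manifold $S$ is a point. ∎

## 6. Reduction to closed manifolds

Now start with a closed connected Riemannian manifold $S$, a Euclidean vector bundle $\nu\to S$ of positive rank with a metric connection, and a field $R$ of algebraic curvature tensors of non-negative sectional curvature on the fibers. Formula (4.1) defines a metric on the total space $X$ of $\nu$. It is complete, because $|y|$ is proper and $1$-Lipschitz.

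**Lemma 6.1.** *If $X$ is entire, then so is each hypersurface $\{|y|=\mathrm{const}>0\}$, with its induced metric.*

*Proof.* Let $\Sigma$ be the unit sphere bundle of $\nu$, and put $r=|y|$ and $P=\ell^2=|y\wedge\eta|^2$. The functions $P$ and $B$ are commuting functions of $\xi\in T^*\Sigma$. In the coordinates $(r,p_r,\xi)$,
$$E=p_r^2+P/r^2+B.$$
We must show that the inverse metric $aP+B$ on $\Sigma$ is entire for every $a>0$.

Let $\phi_{\alpha,t}$ be the time-one map of $(\alpha P+tB)/2$ on $T^*\Sigma$, and let $V_P$ be the Hamiltonian field of $P/2$. The geodesic flow of $\Sigma$ is $\phi_{at,t}$. The geodesic flow of $X$ takes $(r,p_r,\xi)$ to a covector with radius $r(t)$ and third component $\phi_{\alpha,t}(\xi)$, where
$$r(t)^2=(r+tp_r)^2+\frac{t^2P}{r^2},\qquad\alpha=\int_0^t\frac{ds}{r(s)^2},\qquad\tan(\ell\alpha)=\frac{t\ell}{r(r+tp_r)}.$$
At $p_r=0$, consider a variation with $\delta r=0$. The condition $\delta r(t)=0$ reads $\delta p_r=-t\ell\,\delta\ell/r^3$. Substitution in the last formula gives $\delta(\ell\alpha)=t\,\delta\ell/r^2$, that is,
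$$\delta\alpha=(t/r^2-\alpha)\,\delta P/2P. \tag{6.1}$$

Define $\iota(\xi)=(r(\xi),0,\xi)$ by $r(\xi)^{-2}=\tanh(a\ell)/\ell$, and put $c=(a-r(\xi)^{-2})/P$. Both $r(\xi)$ and $c$ are positive analytic functions of $P\ge0$. For small $\xi$, this choice makes $\alpha=ia$ at $t=i$, and (6.1) becomes $\delta\alpha=-ic\,\delta P/2$.

For arbitrary $\xi$, let $L'_\xi$ consist of the third components $\zeta$ of the vectors $(0,\delta p_r,\zeta)\in T^{0,1}_{\iota(\xi)}$. By Proposition 2.2, this is an analytic field of $(n-1)$-planes on which $\mathfrak h>0$. Put
$$L_\xi=\{\zeta-\tfrac i2c\,dP(\zeta)\,V_P:\ \zeta\in L'_\xi\}.$$
The map defining $L_\xi$ is invertible, because $dP(V_P)=0$. A computation in canonical coordinates gives
$$\mathfrak h\big(\zeta-\tfrac i2c\,dP(\zeta)V_P\big)=\mathfrak h(\zeta)+\tfrac14c\,|dP(\zeta)|^2.$$
Hence $\mathfrak h>0$ on $L_\xi$, and so $L_\xi\cap\bar L_\xi=0$.

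For small $\xi$, the vectors of $T^{0,1}_{\iota(\xi)}$ are those which $d\varphi_i$ makes vertical. The variation of $\phi_{\alpha,i}(\xi)$ is $d\phi_{ia,i}(\zeta+\delta\alpha\,V_P)$. Thus $d\phi_{ia,i}$ makes $L_\xi$ vertical, which says that $L_\xi$ is the space $T^{0,1}_\xi$ of the adapted structure of $\Sigma$. Lemma 2.1 completes the proof. ∎

**Theorem 6.2.** *The complete non-compact entire manifolds are exactly the manifolds $X$ constructed above for which all the closed manifolds*
$$\Sigma_r=\{|y|^2+y_0^2=r^2\}\subset X\times\mathbb R,\qquad r>0,$$
*are entire. It is enough to require this for a sequence $r\to\infty$.*

*Proof.* By Theorem 4.4, a non-compact entire manifold has the stated form. The sign of $R$ follows from Proposition 2.2(c), since $F_2(v)=\frac13R(\cdot,v)v$. The product $X\times\mathbb R$ has the same form, with bundle $\nu\oplus\mathbb R$, and it is entire by Proposition 2.2(b). So each $\Sigma_r$ is entire by Lemma 6.1.

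Conversely, let $g$ be the metric of $X$. The part $y_0>0$ of $\Sigma_r$ is the set $\{\rho<r^2\}\subset X$ with the metric $g+d\rho^2/(4(r^2-\rho))$. As $r\to\infty$, this converges locally to $g$ with all derivatives. Each inequality in Proposition 2.2(c) is a closed condition on a finite jet of the metric, so it passes to the limit. ∎

## 7. The rigidity of entire Grauert tubes

Let $X$ be entire again. For a parallel 1-form $\beta$ on $X$, let $T_\beta(v)=v+\beta$. This map is symplectic. It is also holomorphic, since near the zero section it is generated by imaginary translation in a local Euclidean factor. We have
$$E\circ T_\beta=E+2\langle\cdot,\beta\rangle+|\beta|^2. \tag{7.1}$$

Every class in $H^1(X;\mathbb R)=H^1(S;\mathbb R)$ contains a parallel form. Indeed, Bochner's theorem gives one on $S$. If it is non-zero, its flow lines lift to lines in the universal cover $\tilde S$, which are lines in $\tilde X$ by total convexity. The splitting theorem extends the form to a parallel form on $\tilde X$. This extension is invariant under deck transformations because it is so along $\tilde S$.

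**Lemma 7.1.** *An analytic quadratic function on $X$ has the form $f=c+\langle b,y\rangle+\langle Ay,y\rangle$, where $c$ is constant, $d\langle b,y\rangle$ is parallel, and $A\in\mathcal A$. Its value at time $t$ along a geodesic is obtained by replacing $y$ with $y+t\eta$.*

*Proof.* Along geodesics of the compact manifold $S$ the function $f$ is bounded, so it is constant on $S$. It is quadratic along normal geodesics, so $f=c+f_1+f_2$ with $f_j$ a homogeneous polynomial of degree $j$ in $y$. As $y\mapsto-y$ is an isometry, each $f_j$ is quadratic.

Let $\delta_s(y,\eta)=(sy,\eta/s)$, which commutes with $\varphi^B$. By (4.2),
$$s^{-j}f_j\circ\varphi_t\circ\delta_s=f_j\circ\varphi^B_t\circ\varphi^\kappa_{t/s^2}.$$
Letting $s\to\infty$ shows that $f_j\circ\varphi^B_t$ is a polynomial in $t$. It is bounded because $\varphi^B$ preserves $|y|$, so it is constant. Thus $\{B,f_j\}=0$ and $f\circ\varphi_t=f\circ\varphi_t^\kappa$. In particular $f_1$ is affine along geodesics, so $df_1$ is parallel. ∎

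**Theorem 7.2.** *Let $X$ and $X'$ be complete entire manifolds. Every holomorphic isometry $\Psi$ of $TX$ onto $TX'$ has the form*
$$\Psi=du\circ T_{\beta_1}\circ e^{i\Theta}\circ T_{\beta_2},$$
*where $u:X\to X'$ is an isometry, $\Theta\in\mathcal A$, and $\beta_1,\beta_2$ are parallel 1-forms on $X$. In particular, $X$ and $X'$ are isometric. Every holomorphic isometry of $TX$ is induced by an isometry of $X$ if and only if $X$ is compact and $b_1(X)=0$.*

*Proof.* Let $E'$ be the pull-back under $\Psi$ of the squared length function of $TX'$. By (2.1), $k=E'-E$ is pluriharmonic. By (7.1), replacing $\Psi$ with $\Psi\circ T_\beta$ adds $2[\beta]$ to the class of the closed form $dk\circ J$. We may therefore assume that $k=\operatorname{Re}h$, with $h$ holomorphic on $TX$.

Since $k\ge-E$, the restriction of $h$ to each leaf is a polynomial of degree at most two, by the Borel–Carathéodory inequality. Apply Lemma 7.1 to the real and imaginary parts of $h|_X$, and evaluate along leaves at $t=i$. We get
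$$k=c+\operatorname{Re}\big(\langle b,w\rangle+\langle Cw,w\rangle\big),\qquad C=A+iA',\quad A,A'\in\mathcal A,$$
with $c$ a real constant and $b=b_1+ib_2$.

Now use $|dE'|^2=4E'$, $|dE|^2=4E$ and $\langle dE,dk\rangle=2\eta\cdot\partial_\eta k$. Up to sign, $|dk|^2$ is the Poisson bracket of $\operatorname{Re}h$ and $\operatorname{Im}h$. These functions do not involve $p$, so the bracket is computed fiberwise, and $|dk|^2=|2Cw+b|^2$. The resulting identity is
$$|Cw+b/2|^2-\langle Aw,\bar w\rangle=c+\langle b_1,y\rangle. \tag{7.2}$$

Its quadratic part says that $\bar CC=A$. Thus the symmetric matrix $I-2C$ is unitary, and so $A$ and $A'$ commute. Their joint spectral projections lie in $\mathcal A$ by Lemma 5.1. Hence $I-2C=e^{2i\Theta}$ for some $\Theta\in\mathcal A$, and
$$E\circ e^{i\Theta}=B+|\operatorname{Im}(e^{i\Theta}w)|^2=E+\operatorname{Re}\langle Cw,w\rangle.$$

Replace $\Psi$ with $\Psi\circ e^{-i\Theta}$ and repeat the argument. Now $C=0$, and (7.2) gives $b_1=0$ and $c=|b_2|^2/4$. By (7.1), $E'=E\circ T_\beta$ for the parallel form $\beta=-\frac12d\langle b_2,y\rangle$. After composing with $T_{-\beta}$ we have $E'=E$.

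Then $\Psi$ maps the zero section isometrically onto the zero section, by a map $u$. The holomorphic maps $\Psi$ and $du$ agree on the maximal totally real submanifold $X$, so they coincide (compare [10, Theorem 4.1]).

Finally, if $X$ is compact and $b_1(X)=0$, then $\mathcal A=0$ and there are no non-zero parallel 1-forms. This is Szőke's case [18]. Otherwise some $e^{isI}$ or some $T_\beta$ moves the zero section. ∎

**Remarks.**

1. The non-compact entire surfaces are the flat cylinders, the flat Möbius bands, and the planes $dr^2+r^2(1+cr^2)^{-1}d\vartheta^2$ with $c\ge0$. Theorem 4.4 allows no others. The planes are entire by Theorem 6.2, since their $\Sigma_r$ are round spheres or isometric circle quotients of $S^2\times S^1$, which are entire [1], [17].

2. A complete entire manifold with Euclidean volume growth is flat $\mathbb R^n$. By (4.1), its volume density is $\det(I+\frac13R_y)^{-1/2}\le1$, where $R_y$ is $R(\cdot,y)y$ compressed to $\nu$. So $S$ is a point. If $R\neq0$, the density tends to zero along almost every ray, and the growth is not Euclidean.

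3. Theorem 6.2 reduces the classification of entire manifolds to the closed case. We do not address that case here, nor tubes of finite radius.
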